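\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathds{R}}
\newcommand{\C}{\mathds{C}}
\newcommand{\Hr}{\mathds{H}}
\newcommand{\gt}{\mathtt g_t}
\newcommand{\hs}{\mathtt h_t}
\newcommand{\kt}{\mathtt k_t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{\sc Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
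\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Global rigidity on homogeneous spheres]{Global rigidity of homogeneous solutions to the Yamabe problem on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for all large $n$, every non-round $\mathrm U(n+1)$-homogeneous metric on $S^{2n+1}$ is, up to scaling, the only constant scalar curvature metric in its conformal class. For the quaternionic Hopf fibration with fibers of radius $t$, we show that the threshold for this uniqueness is asymptotic to $t^2=1/(6n)$, far above the first bifurcation value. Uniqueness is also obtained between the two $\mathrm{Spin}(9)$-homogeneous Einstein metrics on $S^{15}$, and for all Hopf fibrations when $t\neq1$ is close to $1$.
\end{abstract}

\maketitle

\section{Introduction}
By the solution of the Yamabe problem, each conformal class on a closed manifold of dimension $m\geq3$ contains a minimizer of the normalized Hilbert-Einstein functional, and this metric has constant scalar curvature, see~\cite{lp}. If its scalar curvature is non-positive, there are no other solutions up to scaling. In the positive case, the main uniqueness theorem is that of Obata~\cite{obata}, which applies to Einstein metrics other than round spheres. Homogeneous metrics are natural candidates for an extension.

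\begin{question}
Which homogeneous metrics on $S^m$ are, up to scaling, the only metrics of constant scalar curvature in their conformal class?
\end{question}

We call such metrics \emph{globally rigid}. We consider the families $\gt$, $\hs$ and $\kt$, $t>0$, obtained by multiplying the unit round metric by $t^2$ along the fibers of
\begin{equation}\label{eq:hopf}
S^1\to S^{2n+1}\to\C P^n, \quad S^3\to S^{4n+3}\to\Hr P^n, \quad S^7\to S^{15}\to S^8\left(\tfrac12\right),
\end{equation}
respectively. The local version of the question was settled by Bettiol and Piccione~\cite{bp}. They proved that $\gt$ is \emph{locally} rigid for all $t\neq1$, while $\hs$ and $\kt$ are locally rigid except at sequences $1=t_0>t_1>\cdots$ of bifurcation values that tend to $0$. Their stability analysis was extended to all homogeneous metrics on spheres by Lauret~\cite{lauret} and by Bettiol, Lauret and Piccione~\cite{blp}. Bifurcation on more general submersions was obtained in~\cite{bp2} and by Otoba and Petean~\cite{op}, who also showed that solutions bifurcating from $\hs$, $t\neq1$, are constant along the fibers. Global branches and degenerate solutions of the resulting equation on projective spaces were studied in~\cite{bjp,barrantes}.

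These results do not rule out solutions far from the homogeneous one. The global results we know of are the following. The globally rigid, nondegenerate parameters form an open set~\cite[Prop 8.1]{bp}. Global rigidity holds near the non-round Einstein metrics, which are $\hs$ with $t^2=\frac1{2n+3}$ and $\kt$ with $t^2=\frac3{11}$, by a compactness argument of de Lima, Piccione and Zedda~\cite{lpz} that extends~\cite[Thm 5.1]{bwz}. That argument does not apply near the round metric, which is the only Einstein metric among the $\gt$. Finally, a comparison criterion of Kato~\cite{kato} shows that metrics with long enough fibers, such as $\gt$ with $t^2\geq 2n+1$, are minimizers.

We prove the following.
\begin{itemize}
\item[(i)] There is $n_0$ such that $(S^{2n+1},\gt)$ is globally rigid for all $n\geq n_0$ and \emph{all} $t\neq1$ (Theorem~\ref{thm:g}).
\item[(ii)] If $t_*(n)$ is the supremum of the values $t\neq1$ at which $(S^{4n+3},\hs)$ is not globally rigid, then $n\,t_*(n)^2\to\frac16$ as $n\to\infty$ (Theorem~\ref{thm:h}).
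\item[(iii)] $(S^{15},\kt)$ is globally rigid for $\frac3{11}\leq t^2<1$ (Theorem~\ref{thm:k}).
\item[(iv)] In every dimension, all three families are globally rigid for $t\neq1$ close to $1$ (Theorem~\ref{thm:round}).
\end{itemize}
Thus, for large $n$, the local rigidity theorem of~\cite{bp} for $\gt$ becomes a classification of all solutions. For $\hs$, the local and global problems have answers of different orders of magnitude, since the first bifurcation value satisfies $t_1^2\sim 3/(8n^2)$. We do not give a value of $n_0$, and we do not prove (i) for small $n$.

The proofs start from Obata's divergence identity, which on a non-Einstein background has an extra term of indefinite sign. We compensate for it with further identities built from the complex structures of the fibration. Combining weighted divergence identities is a method of Gidas and Spruck~\cite{gs} and Bidaut-V\'eron and V\'eron~\cite{bvv}, and, in the presence of a complex structure, of Jerison and Lee~\cite{jl}. Our weights depend on the Laplacian of the conformal factor. This makes the estimates uniform over concentrated solutions, so no compactness theorem is needed.

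The identities are derived in Section~\ref{sec:setup}, and the estimates in large dimension in Section~\ref{sec:large}. Sections~\ref{sec:g}, \ref{sec:h} and~\ref{sec:k} treat the three families, and Section~\ref{sec:round} treats metrics close to the round one. Section~\ref{sec:final} records a consequence for Yamabe constants.

\section{The Yamabe equation on Hopf fibrations}\label{sec:setup}

\subsection{Curvature}
Let $g=g_t$ belong to one of the three families. Write $k$ and $b$ for the dimensions of the fiber and the base, $m=k+b$, and $\cV,\cH$ for the vertical and horizontal projections. The Ricci tensor has vertical eigenvalue $(k-1)t^{-2}+bt^2$ and horizontal eigenvalue $b+3k-1-2kt^2$, see~\cite[9.70, 9.81--9.84]{besse}. Set
\begin{equation}\label{eq:param}
\begin{gathered}
\tau=1-t^2,\qquad \vartheta=\frac{m+k-(k-1)t^{-2}}{m},\qquad \epsilon=\vartheta\tau,\qquad \nu=b+2-k,\\
r=\frac{\scal(g)}{m(m-1)}=1+\frac{\tau k\big(b+(k-1)t^{-2}\big)}{m(m-1)}.
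\end{gathered}
\end{equation}
The traceless Ricci tensor is then $E=-m\epsilon U$, where $U=\cV-\frac km g$.

Let $\xi_1,\dots,\xi_k$ be a local orthonormal vertical frame. Define $J_a$ by $\cH\nabla_X\xi_a=-tJ_aX$ for horizontal $X$, and by $J_a=0$ on vertical vectors. On the horizontal space, the $J_a$ are anticommuting orthogonal complex structures, so $\sum_cJ_cJ_aJ_c=(k-2)J_a$. The projection $\cV$ is parallel along the fibers. For horizontal $X$ and any $X'$, at a point where $\cV\nabla\xi_a=0$, we have
\begin{equation}\label{eq:nablaJ}
\begin{aligned}
(\nabla_X\cV)X'&=-t\textstyle\sum_c\big(\langle J_cX,X'\rangle\xi_c+\langle X',\xi_c\rangle J_cX\big),\\
(\nabla_XJ_a)X'&=t\textstyle\sum_c\big(\langle J_cX,J_aX'\rangle\xi_c+\langle X',\xi_c\rangle J_aJ_cX\big).
\end{aligned}
\end{equation}
Here we use O'Neill's formulas~\cite[9.28]{besse}. They identify the purely horizontal part of $\nabla J_a$ with the curvature components having exactly one vertical entry, which vanish for $t=1$ and hence for all $t$. Comparing with $t=1$, they also give, for horizontal vectors and $R(X,X')=\nabla^2_{X,X'}-\nabla^2_{X',X}$,
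\begin{multline*}
R(X,X')X''=\langle X',X''\rangle X-\langle X,X''\rangle X'\\
+\tau\textstyle\sum_c\big(\langle J_cX',X''\rangle J_cX-\langle J_cX,X''\rangle J_cX'-2\langle J_cX,X'\rangle J_cX''\big).
\end{multline*}
Thus, if $e_1,\dots,e_b$ is an orthonormal horizontal frame,
\begin{equation}\label{eq:RJ}
\tfrac12\,\cH\textstyle\sum_iR(e_i,J_ae_i)=-(1+\nu\tau)J_a.
\end{equation}

\subsection{Global rigidity}
\begin{definition}
The metric $g$ is \emph{globally rigid} if every positive function $v$ for which $v^{-2}g$ has constant scalar curvature is constant.
\end{definition}

Such a function $v$ is smooth by elliptic regularity. Since $g$ is globally rigid if $r\leq0$, we assume $r>0$. Fix a solution $v$, so that $\scal(v^{-2}g)=m(m-1)\tilde r$ with $\tilde r>0$. Define a vector field $p$, a function $x$ and a traceless tensor $B$ by
\[
p=\nabla v/v,\qquad \nabla^2v/v=B+xg.
\]
The Yamabe equation reads
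\begin{equation}\label{eq:yamabe}
2x+r-|p|^2=\tilde r\,v^{-2}>0.
\end{equation}
Differentiating it, and using $\dv\nabla^2v=\nabla\tr\nabla^2v+\mathrm{Ric}(\nabla v)$, we get
\begin{equation}\label{eq:struct}
\nabla p=B+xg-p\otimes p,\quad \nabla x=Bp-(x+r)p,\quad \dv B=(m-2)Bp+Ep.
\end{equation}

\subsection{Divergence identities}
We use the vector fields
\begin{gather*}
N=\cH p,\qquad F=\cV p,\qquad G=bF-kN,\qquad Y_a=J_ap,\\
Z=\textstyle\sum_a\langle p,\xi_a\rangle Y_a,\qquad W=\sum_aJ_aBY_a,
\end{gather*}
and the functions
\[
q=b|F|^2-k|N|^2,\qquad \beta=\textstyle\sum_aB(\xi_a,\xi_a),\qquad \gamma=\sum_aB(\xi_a,Y_a).
\]
The $Y_a$ are orthogonal and have length $|N|$. The other quantities do not depend on the frame. The field $Z$ is horizontal, orthogonal to $N$, and has length $|F||N|$. Put
\[
\cD X=\dv X-(m-3)\langle p,X\rangle,\qquad \mu=v^{3-m}\vol_g,
\]
so that $\int\cD X\,\dd\mu=0$ for every vector field $X$. The first identity below is Obata's.

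\begin{lemma}\label{lem:id}
With $Q=\sum_{a,i}B(J_aBe_i,J_ae_i)$, which satisfies $|Q|\leq k|B|^2$,
\begin{align}
\cD(Bp)&=|B|^2-\epsilon q,\label{eq:obata}\\
\cD(BN)&=|B\cH|^2-x\beta-t\gamma+k\epsilon|N|^2,\label{eq:BN}\\
\cD p&=mx-(m-2)|p|^2,\qquad \cD F=\beta+kx-(m-2)|F|^2,\label{eq:pF}\\
\cD G&=m\beta-(m-2)q,\qquad\quad \cD Z=\gamma-tq,\label{eq:GZ}\\
\cD W&=(m-1)\textstyle\sum_aB(Y_a,Y_a)-\nu t\gamma+k(1+\nu\tau-r)|N|^2\label{eq:W}\\*
&\qquad+kx\beta+kB(p,N)-Q.\nonumber
\end{align}
In particular, if $N\equiv0$ then $v$ is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:struct}, $\cD(BX)=\langle B,\nabla X\rangle+B(p,X)+E(p,X)$. By \eqref{eq:nablaJ}, the tensor $(\nabla\cV)p$ is traceless and its inner product with $B$ is $t\gamma$. This gives \eqref{eq:obata}--\eqref{eq:pF} and the formula for $G=mF-kp$. The formula for $Z$ follows from $Y_a\langle p,\xi_a\rangle=B(\xi_a,Y_a)+t|N|^2$ and $\dv Y_a=-bt\langle p,\xi_a\rangle$. It shows that $N\equiv0$ implies $F\equiv0$.

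Since $W$ is horizontal and the fibers are totally geodesic, only horizontal derivatives contribute to its divergence. Differentiate the three factors in $v^2W=\sum_aJ_a(vB)(J_a\nabla v)$ and divide by $v^2$. By \eqref{eq:nablaJ}, the first factor contributes $-bt\gamma$. For the second, use $vB=\nabla^2v-vxg$ and $\nabla(vx)=v(Bp-rp)$. By the Ricci identity and \eqref{eq:RJ}, it contributes
\[
\sum_a\Big\langle J_a(Bp-rp)-\tfrac12\sum_iR(e_i,J_ae_i)p,\,Y_a\Big\rangle=kB(p,N)+k(1+\nu\tau-r)|N|^2.
\]
The third contributes
\[
-\sum_{a,i}B\big(J_a(B+x)e_i+(\nabla_{e_i}J_a)p,\,J_ae_i\big)=-Q+kx\beta+(k-2)t\gamma,
\]
because $\sum_iB(J_aJ_ce_i,J_ae_i)=0$ and $\sum_aJ_aJ_cJ_a=(k-2)J_c$. Finally, $\cD W=v^{-2}\dv(v^2W)-(m-1)\langle p,W\rangle$ and $\langle p,W\rangle=-\sum_aB(Y_a,Y_a)$.
\end{proof}

One more identity is needed in Sections~\ref{sec:k} and~\ref{sec:round}. It uses the divergence $\cD'X=\cD X+\langle p,X\rangle$ of the measure $v\mu$. We write $A\cong A'$ if two functions have the same integral with respect to $v\mu$. Set
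\[
d=\frac{m\epsilon}{m-2},\qquad \omega=|U|^2=\frac{kb}m,\qquad L=r-\frac{b-k}m\,d,
\]
and $S=B-dU$, $B_0=B-\beta U/\omega$, $X_0=(x+r-dU)p$.

\begin{lemma}\label{lem:star}
Suppose $2L>r$ and let $z=1/(x+L)$. Then $2/z>|p|^2+2L-r$, $\nabla z=z^2(X_0-Sp)$, and
\begin{equation}\label{eq:star}
0\cong\tr\big((x+r-dU)B_0^2\big)+\frac{(\beta-d\omega xz)^2}{\omega z}+|Sp|^2+d^2\omega Lxz-d\Big(t+\frac{(m-3)L}{mt}\Big)\gamma.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:struct}, $\nabla x=Sp-X_0$ and $\dv S=(m-2)Sp$. Together with \eqref{eq:yamabe}, this gives the first two claims, and
\[
\cD'(SX_0)=\langle S,\nabla X_0\rangle+2S(p,X_0)=|Sp|^2+\tr\big(S(x+r-dU)(B+x)\big)-dt\gamma.
\]
Since $U^2=\frac{b-k}mU+\frac\omega mg$, the trace equals
\[
\tr\big((x+r-dU)B_0^2\big)+\big(x(\beta-d\omega)^2+L\beta^2\big)/\omega-dL\beta.
\]
Complete the square in the middle term, and use $m\beta\cong(m-3)q$ and $tq\cong\gamma$, which follow from \eqref{eq:GZ}.
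\end{proof}

\section{Estimates in large dimension}\label{sec:large}

Fix $\delta\in\,]0,1[$. Throughout this section we assume
\begin{equation}\label{eq:hyp}
k\in\{1,3\},\qquad t\neq1,\qquad |\vartheta|\leq2-\delta.
\end{equation}
The constants $c,C>0$, and those implied by $O(\cdot)$, may depend on $\delta$ but never on $m$, $t$ or $v$. By \eqref{eq:param}, $|r-1|\leq C|\tau|/m$ and $0<r\leq C$. Integrals are taken with respect to $\mu$, and $A\simeq A'$ means $\int A=\int A'$.

\subsection{Weights}
For a number $K\geq t^2$ to be chosen, set
\[
\eta=\frac1m\Big(1+\frac1K\Big),\qquad \Theta=x-|p|^2,\qquad D=\sqrt{(K+|p|^2)^2+\Theta^2},
\]
\[
\cE=|B|^2+\frac{\tau^2|p|^2}D+\frac{\tau^2\Theta^2}{D^2},\qquad \cR=\frac{\tau^2|F|^2}D+\frac{\tau^2\Theta^2}{D^2}.
\]
We assume $\eta\leq1$. The following bounds will be used repeatedly:
\begin{equation}\label{eq:basic}
\begin{gathered}
K+|p|^2\leq D\leq K+|p|^2+|\Theta|,\qquad |\tau|\leq 1+D\leq m\eta D,\\
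|\tau||B|\big(\sqrt D\,|p|+|x|\big)\leq CD\cE,\qquad |\tau||B||F|\leq\sqrt{D\cE\cR}.
\end{gathered}
\end{equation}
A \emph{weight of degree $j$} is a function $\phi(x,|p|^2,K)$, where $\phi$ is smooth and homogeneous of degree $j$ on $(\R\times[0,\infty[^2)\setminus\{0\}$, and independent of $m$ and $t$. For example, $D$ has degree $1$. By \eqref{eq:struct},
\begin{equation}\label{eq:weight}
\nabla\phi=\phi_1Bp+\phi_2\,p,\qquad |\phi_1|\leq CD^{j-1},\qquad|\phi_2|\leq C(1+D)D^{j-1}\leq Cm\eta D^j,
\end{equation}
where $\phi_1=\partial_1\phi+2\partial_2\phi$ and $\phi_2=2\Theta\,\partial_2\phi-(x+r)\partial_1\phi$.

\begin{lemma}\label{lem:weighted}
There is a function $\psi=(1+O(\eta))K/D$ such that
\begin{align}
0&\simeq\frac\tau D\Big(\sum_aB(Y_a,Y_a)-t\gamma+k\tau|N|^2\Big)+O(\eta\cE),\label{eq:a}\\
\tau^2\Theta^2/D^2&\simeq O(\eta\cE),\label{eq:b}\\
\tau q&\simeq\tau|N|^2\beta/D+\tau\psi q+O\big(\eta\cE+\sqrt{\cE\cR}\big).\label{eq:c}
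\end{align}
If $K=t^2$, then also
\begin{equation}\label{eq:d}
\tau\psi q\simeq\tau t\gamma/D+O\big(\eta\cE+\sqrt{\cE\cR}\big),\qquad \tau^2|F|^2/D\simeq O(\eta\cE).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:a}, expand $\frac\tau m\cD(W/D)$ by \eqref{eq:W}, noting that $\nu=m+O(1)$ and $1+\nu\tau-r=(m+O(1))\tau$. By \eqref{eq:basic}, the last three terms of \eqref{eq:W} contribute $O(\eta\cE)$. Since $|W|\leq k|B||p|$, the gradient of $1/D$ contributes at most
\[
C\frac{|\tau|}{mD}\,\frac{|p|^2}D|B|^2+C\eta\,\frac{|\tau||B||p|^2}D\leq C\eta\cE.
\]
For \eqref{eq:b}, expand $\frac{\tau^2}m\cD(\Theta p/D^2)$ in the same way, using $\cD p=m\Theta+2|p|^2$.

Now let $\phi=1/D$ and $\chi=1-K\phi$. Expanding $\cD(\chi G)$ and using $\langle p,G\rangle=q$, we get
\[
q\simeq\frac m{m-2}\chi\beta-\frac{K\phi_1}{m-2}B(p,G)+\psi q,\qquad\text{where}\quad\psi=K\Big(\phi-\frac{\phi_2}{m-2}\Big).
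\]
Here $\chi=|N|^2/D+O\big((|F|^2+|\Theta|)/D\big)$ and $|G|\leq m|F|+k|p|$, so \eqref{eq:c} follows.

The function $\phi_2$ is a weight of degree $-1$ plus $r$ times a weight of degree $-2$. Hence $\nabla\psi$ is $O(K/D^2)Bp$ plus a multiple of $p$. As $Z\perp p$, expanding $\cD(\psi Z)$ gives
\[
t\psi q\simeq\psi\gamma+O\big(K|B||F|/D\big).
\]
For $K=t^2$, this yields the first part of \eqref{eq:d}. Likewise, $\cD(Z/D)$ gives $bt|F|^2/D\simeq kt|N|^2/D+O(|B||p|/D)$. Multiplying by $\tau^2/(bt)$, we obtain the second part, since $|\tau|/(bt\sqrt D)\leq|\tau|/(bK)\leq C\eta$.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Assume \eqref{eq:hyp}. For every sufficiently large $\Lambda$ there are $m_1$ and $C_1$, depending only on $\delta$ and $\Lambda$, such that for $m\geq m_1$:
\begin{itemize}
\item[(i)] if $t^2\geq\Lambda/m$, then $v$ is constant;
\item[(ii)] if $t^2\leq\Lambda/m$ and $K=\Lambda/m$, then $\int\cE\leq C_1\int K|F|^2/D^2$.
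\end{itemize}
\end{proposition}

\begin{proof}
For $\sigma\in\{2,2+\vartheta\}$, consider the tensor
\[
T_\sigma=\sum_a\Big(\vartheta|N|^2\xi_a\otimes\xi_a+\frac{\sigma t}2(\xi_a\otimes Y_a+Y_a\otimes\xi_a)-2Y_a\otimes Y_a\Big).
\]
Since $\sigma^2/2\leq\vartheta^2+4\leq8-\delta$ and $t^2+|N|^2\leq D$,
\[
|T_\sigma|^2=k|N|^2\big((\vartheta^2+4)|N|^2+\tfrac12\sigma^2t^2\big)\leq(8-\delta)k|N|^2D.
\]
By the Cauchy-Schwarz inequality, it follows that
\begin{equation}\label{eq:coercive}
\mathcal Q_\sigma:=|B|^2-\frac\tau D\langle B,T_\sigma\rangle+\frac{2k\tau^2|N|^2}D\geq c\Big(|B|^2+\frac{\tau^2|N|^2}D\Big)=c(\cE-\cR).
\end{equation}
Add twice \eqref{eq:a} to \eqref{eq:obata}, and substitute \eqref{eq:c}. The result is
\begin{equation}\label{eq:sum}
\mathcal Q_2\simeq\vartheta\tau\psi q+O\big(\eta\cE+\sqrt{\cE\cR}\big).
\end{equation}
Take $m\geq\Lambda^2$ and $K=\max\{t^2,\Lambda/m\}$, so that $\eta\leq2/\Lambda$.

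In case (i), \eqref{eq:d} turns \eqref{eq:sum} into $\mathcal Q_{2+\vartheta}\simeq O(\eta\cE+\sqrt{\cE\cR})$. Also $\int\cR\leq C\eta\int\cE$, by \eqref{eq:b} and \eqref{eq:d}. Hence \eqref{eq:coercive} gives $\int\cE\leq C\sqrt\eta\int\cE$. For large $\Lambda$ this forces $\cE\equiv0$, so $p\equiv0$.

In case (ii), we have $\frac12\leq\tau\leq1$ and $K\leq1/\Lambda\leq\eta$, so $|\psi q|\leq C\Lambda|F|^2/D+C\eta\cE$. For large $\Lambda$, \eqref{eq:b}, \eqref{eq:coercive} and \eqref{eq:sum} therefore give
\begin{equation}\label{eq:EF}
\int\cE\leq C\Lambda\int|F|^2/D.
\end{equation}
Let $A\geq2$ and $\phi=\zeta\big(D/(AK)\big)/D$, where $0\leq\zeta\leq1$ is a fixed smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty[$. On the support of $\phi$ we have $D\leq2(|p|^2+|\Theta|)$, and so $1+|B|\leq C\cE$. By \eqref{eq:weight},
\begin{equation}\label{eq:gradD}
|\nabla D|\leq C|p|\,(|B|+1+D).
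\end{equation}
Expanding $\cD(\phi F)$, we find
\[
(m-2)\phi|F|^2\simeq\phi(\beta+kx)+\langle\nabla\phi,F\rangle\leq C\Big(1+\frac1{AK}\Big)\cE.
\]
Thus the region $D\geq2AK$ contributes at most $C\Lambda(m^{-1}+A^{-1})\int\cE$ to the right side of \eqref{eq:EF}. This is absorbed by the left side if $A$ and $m$ are large in terms of $\Lambda$. On the remaining region, $1/D\leq2AK/D^2$.
\end{proof}

\subsection{Fibers of intermediate size}

\begin{proposition}\label{prop:inter}
For every $c_0>0$ there is $m_2=m_2(\delta,c_0)$ such that $g_t$ is globally rigid whenever \eqref{eq:hyp} holds, $m\geq m_2$ and $t^2\geq c_0/m$.
\end{proposition}

\begin{proof}
Fix $\Lambda$ as in Proposition~\ref{prop:main}, and let constants depend on $\Lambda$ and $c_0$. We may assume $c_0/m\leq t^2\leq K=\Lambda/m$. Choose a cutoff function $0\leq\phi(D)\leq1$, equal to $1$ for $D\leq m^{-1/2}$ and to $0$ for $D\geq m^{-1/4}$, with $|\phi'|\leq C/(D\log m)$. By \eqref{eq:BN}, \eqref{eq:basic} and \eqref{eq:gradD},
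\[
\phi|B\cH|^2\simeq\phi\big(x\beta+t\gamma-k\epsilon|N|^2\big)-B(N,\nabla\phi)\leq C\phi D\cE+\frac{C\cE}{\log m}.
\]
Therefore
\begin{equation}\label{eq:horsmall}
\int_{\{D\leq m^{-1/2}\}}|B\cH|^2\leq\frac C{\log m}\int\cE.
\end{equation}
Next expand $\cD(KZ/D^2)$. Since $Y_a$ and $Z$ are horizontal, $|\gamma|\leq C|B\cH||p|$ and $|B(p,Z)|\leq|B\cH||p|^3$. We obtain
\[
\int\frac{K|F|^2}{D^2}\leq\frac Cm\int\cE+\frac C{mt\sqrt K}\int\Big(\frac KD\Big)^{3/2}|B\cH|\,\frac{|p|}{\sqrt D}.
\]
Here $mt\sqrt K\geq\sqrt{c_0\Lambda}$. Use \eqref{eq:horsmall} where $D\leq m^{-1/2}$, and $K/D\leq\Lambda m^{-1/2}$ elsewhere. The right side is then at most $C(\log m)^{-1/2}\int\cE$. For large $m$, Proposition~\ref{prop:main}(ii) gives $\cE\equiv0$.
\end{proof}

\section{\texorpdfstring{Homogeneous spheres $(S^{2n+1},\gt)$}{Homogeneous spheres I}}\label{sec:g}

Here $k=1$ and $\vartheta=1+\frac1m$, so \eqref{eq:hyp} holds with $\delta=\frac12$ for all $t\neq1$.

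\subsection{Short fibers}
The remaining small values of $t$ are handled by a one-sided Poincar\'e inequality on the fibers.

\begin{lemma}\label{lem:short}
If $\Lambda$ is sufficiently large, $m\geq\Lambda^2$ and $t^2\leq K=\Lambda/m$, then $\int K|F|^2/D^2\leq Cmt^2\int\cE$.
\end{lemma}

\begin{proof}
Let $\xi$ be the unit vertical field, $f=\langle p,\xi\rangle$, $\phi=1/D$ and $\Phi=v^{(3-m)/2}f\phi$. As $\xi f=\beta+x-f^2$,
\[
v^{(m-3)/2}\,\xi\Phi=(\beta+x)\phi+\phi_1fB(p,\xi)+\big(\phi_2-\tfrac{m-1}2\phi\big)f^2.
\]
Since $\eta\leq2/\Lambda$, the last term is non-positive for large $\Lambda$, by \eqref{eq:weight}. Hence the right side is at most $C(|B|+|x|)/D$.

Each fiber is a circle of length $2\pi t$, and $\Phi$ vanishes where $v$ attains its maximum on that circle. So on each fiber $\max|\Phi|\leq\oint(\xi\Phi)_+$, which implies $\oint\Phi^2\leq(2\pi t)^2\oint(\xi\Phi)_+^2$. Integrating over $\C P^n$,
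\[
\int\frac{K|F|^2}{D^2}\leq Ct^2K\int\frac{|B|^2+x^2}{D^2}\leq\frac{Ct^2}K\int\cE\leq Cmt^2\int\cE.\qedhere
\]
\end{proof}

\subsection{Global rigidity}

\begin{theorem}\label{thm:g}
There is $n_0$ such that $(S^{2n+1},\gt)$ is globally rigid for all $n\geq n_0$ and all $t>0$, $t\neq1$.
\end{theorem}

\begin{proof}
Fix $\Lambda$ large enough for Proposition~\ref{prop:main} and Lemma~\ref{lem:short}. For large $m$ and $t^2\leq\Lambda/m$, they give $\int\cE\leq CC_1mt^2\int\cE$. Hence there is $c_0>0$, independent of $m$, such that $v$ is constant if $t^2\leq c_0/m$. Proposition~\ref{prop:inter} covers all other $t\neq1$.
\end{proof}

\section{\texorpdfstring{Homogeneous spheres $(S^{4n+3},\hs)$}{Homogeneous spheres II}}\label{sec:h}

Here $k=3$ and $\vartheta=1+\frac3m-\frac2{mt^2}$. We show that the lower bound on $\vartheta$ in \eqref{eq:hyp} is asymptotically optimal. We use the parameter
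\begin{equation}\label{eq:lambda}
\lambda=m(r-1)=\frac{3(1-t^2)(2n+t^{-2})}{2n+1},
\end{equation}
which decreases from $+\infty$ to $0$ as $t$ runs through $]0,1]$.

\subsection{Radial solutions}
Let $\rho\in[0,\frac\pi2]$ be the distance to a point of $\Hr P^n$. For a function $u=v^{-(m-2)/2}$ of $\rho$, the Yamabe equation is
\begin{equation}\label{eq:u}
u''+\big((4n-1)\cot\rho-3\tan\rho\big)u'=\tfrac{m(m-2)}4\big(ru-\tilde r|u|^{\frac4{m-2}}u\big).
\end{equation}
Let $v_0=\sqrt2-1$ and $\tilde r=2v_0(1-\frac3m)+rv_0^2$. For $\lambda\geq0$, let $u$ be the solution with $u(0)=v_0^{-(m-2)/2}$ and $u'(0)=0$. It exists on $[0,\frac\pi2[$, depends continuously on $\lambda$, and has $u''(0)<0$.

Before the first zero of $u$, write $v=V(s)$ with $s=\cos\rho$, and put $y=-V'$, $w=V''$. Then $V$ is smooth up to $s=1$, and \eqref{eq:yamabe} becomes
\begin{equation}\label{eq:V}
\tfrac2mV\big((1-s^2)w-3y/s\big)=y\big((1-s^2)y-2sV\big)+\tilde r-rV^2.
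\end{equation}
Our choice of $\tilde r$ gives $y(1)=1$. Differentiating \eqref{eq:V}, we get
\begin{equation}\label{eq:w}
(1-s^2)w'+m\,\mathfrak a\,w=\mathfrak b,
\end{equation}
where
\[
m\,\mathfrak a=(m-1)(1-s^2)\frac yV-(m+2)s+\frac3s,\qquad \mathfrak b=y\Big(\lambda-\frac{3(V+sy)}{s^2V}\Big).
\]
Let $\Psi$ be a primitive of $-\mathfrak a/(1-s^2)$. Since $\mathfrak a(1)<0$, we have $\Psi\to+\infty$ as $s\to1$, and so
\begin{equation}\label{eq:wint}
w(s)=-e^{m\Psi(s)}\int_s^1\frac{\mathfrak b(\sigma)\,e^{-m\Psi(\sigma)}}{1-\sigma^2}\,\dd\sigma.
\end{equation}

\begin{lemma}\label{lem:turn}
Let $0<\varepsilon<1$. For all large $n$ there is $\lambda\in I=[12-\varepsilon,12+\varepsilon]$ such that $u'$ takes a positive value before $u$ vanishes.
\end{lemma}

\begin{proof}
For $\lambda\in I$, we have $\tilde r=1+O(1/m)$, and $w(1)=O(1/m)$ by \eqref{eq:w}. Let $s_\lambda$ be the least number in $[\frac14,1[$ such that $V$ is defined and $|w|<m^{-1/4}$ on $]s_\lambda,1]$. On $[s_\lambda,1]$ we have $V=\sqrt2-s+o(1)$ in $C^2$ as $m\to\infty$, uniformly in $\lambda$. Hence
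\[
\mathfrak a=\frac{1-\sqrt2s}{\sqrt2-s}+o(1)\ \text{ in }C^1,\qquad \mathfrak b=\lambda-\frac{3\sqrt2}{s^2(\sqrt2-s)}+o(1)\ \text{ in }C^0.
\]
In particular $-6\leq\mathfrak a'\leq-\frac12$. The limit of $\mathfrak a$ vanishes at $s=1/\sqrt2$, where the limit of $\mathfrak b$ equals $\lambda-12$.

Suppose $\mathfrak a(s)\leq m^{-1/2}$. The part of $[s,1]$ where $|\mathfrak a|\leq m^{-1/2}$ lies near $1/\sqrt2$ and has length at most $4m^{-1/2}$, and $m\Psi$ varies by $O(1)$ on it. On the rest, $1/(1-\sigma^2)\leq m^{1/2}\Psi'(\sigma)$. So \eqref{eq:wint} gives $|w(s)|\leq Cm^{-1/2}$. It follows that $\mathfrak a(s_\lambda)>m^{-1/2}$. Thus $\mathfrak a$ has a zero $s_0=1/\sqrt2+o(1)$ in $]s_\lambda,1[$. Moreover, if $s_\lambda>\frac14$, then $w'(s_\lambda)\neq0$ by \eqref{eq:w}. Hence the disjoint sets
\[
I_\pm=\big\{\lambda\in I:s_\lambda>\tfrac14,\ w(s_\lambda)=\pm m^{-1/4}\big\}
\]
are open in $I$.

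Normalize $\Psi(s_0)=0$, so that $\Psi(s)\geq(s-s_0)^2/4$. The density $e^{-m\Psi}/(1-\sigma^2)$ has mass at least $c\,m^{-1/2}$ on $[s_0,1]$, and exponentially small mass outside any fixed neighborhood of $1/\sqrt2$. For $\lambda=12\pm\varepsilon$, \eqref{eq:wint} therefore gives
\[
\mp w(s)\geq c\,\varepsilon\,m^{-1/2}e^{m(s-s_0)^2/4},\qquad s_\lambda\leq s\leq s_0.
\]
So $12\pm\varepsilon\in I_\mp$, and $I_-$ has a boundary point $\lambda$ in $I$. This point lies in neither set, so $s_\lambda=\frac14$. By continuity in $\lambda$, $w(\frac14)=-m^{-1/4}$.

Continue this solution to decreasing $s\in[\frac18,\frac14]$. As long as $y\geq0$ and $w<0$, we have $y\leq1+o(1)$ and $1.16\leq V\leq1.3$, so $\mathfrak b$ is bounded. At a point where $(1-s^2)y\leq2sV$, \eqref{eq:V} gives $w\leq-m/10$. At any other point, $\mathfrak a\geq\frac19$. Thus \eqref{eq:w} gives $w'\geq m|w|/10$ wherever $m^{-1/4}\leq|w|<m/10$. As $s$ decreases, $w$ therefore reaches $-m/10$ within distance $O(m^{-1}\log m)$ and then stays at most $-m/10$. Since $y'=-w$, the function $y$ becomes negative within a further distance $O(1/m)$. There $u'>0$.
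\end{proof}

We conclude with the classical shooting alternative, as in~\cite{blpel}.

\begin{proposition}\label{prop:exist}
Let $0<\varepsilon<1$. For all large $n$ there is $t<1$ with $\lambda\leq12+\varepsilon$ such that $(S^{4n+3},\hs)$ is not globally rigid.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the set of $\lambda\in[0,12+\varepsilon]$ with the property in Lemma~\ref{lem:turn}. Let $\mathcal O$ be the set of those for which $u$ has a zero $\rho_0<\frac\pi2$ and $u'<0$ on $]0,\rho_0]$. These sets are open and disjoint, and $\mathcal U\neq\emptyset$. For $\lambda=0$, \eqref{eq:wint} gives $w>0$ as long as $y>0$, so $y\geq1$ wherever $V$ is defined. Thus $0\notin\mathcal U$, and $\mathcal U$ has a boundary point $\lambda$, which lies in neither set.

A nonconstant solution of \eqref{eq:u} cannot have $u'=u''=0$ or $u=u'=0$ at a point. So for this $\lambda$ we have $u>0$ and $u'<0$ on $]0,\frac\pi2[$. By \eqref{eq:u}, $u'\sin^{4n-1}\rho\,\cos^3\rho$ has a limit at $\frac\pi2$, which is zero because $u$ is bounded. Integrating from $\frac\pi2$ then gives $u'=O(\cos\rho)$. Hence $u$ defines a nonconstant, non-negative $C^1$ weak solution of the Yamabe equation on $S^{4n+3}$. It is positive and smooth by the maximum principle and elliptic regularity. Finally, $y\to0$ as $s\to0$, so $\lambda\neq0$, that is, $t<1$.
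\end{proof}

\subsection{The threshold for global rigidity}

\begin{theorem}\label{thm:h}
Let $t_*(n)$ be the supremum of the values $t\neq1$ for which $(S^{4n+3},\hs)$ is not globally rigid. Then $\lim_{n\to\infty}n\,t_*(n)^2=\frac16$.
\end{theorem}

\begin{proof}
If $t\neq1$ and $nt^2\geq\frac16+\varepsilon$, then \eqref{eq:hyp} holds with $\delta$ depending only on $\varepsilon$, and $t^2\geq\frac2{3m}$. By Proposition~\ref{prop:inter}, $\limsup n\,t_*(n)^2\leq\frac16$. On the other hand, Proposition~\ref{prop:exist} and \eqref{eq:lambda} give $\liminf n\,t_*(n)^2\geq3/(18+2\varepsilon)$ for every $\varepsilon\in\,]0,1[$.
\end{proof}

\section{\texorpdfstring{Homogeneous spheres $(S^{15},\kt)$}{Homogeneous spheres III}}\label{sec:k}

For $k=7$ and $b=8$, the constants in Lemma~\ref{lem:star} are
\[
\omega=\tfrac{56}{15},\qquad d=\tfrac1{13}(28-22t^2-6t^{-2}),\qquad L=r-\tfrac d{15}=\tfrac1{13}(12+3t^{-2}-2t^2).
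\]

\begin{theorem}\label{thm:k}
The sphere $(S^{15},\kt)$ is globally rigid for $\frac3{11}\leq t^2<1$.
\end{theorem}

\begin{proof}
The case $t^2=\frac3{11}$ is Obata's theorem. Otherwise $0<d\leq0.39$ and $L\geq1$, so Lemma~\ref{lem:star} applies and gives $Lz\leq2.1$ and $z|p|^2\leq2$. Expanding $\cD'(zp)$ and $\cD'(zZ)$,
\begin{align*}
15xz&\cong11z|p|^2+z^2S(p,p)-\tfrac d{15}z^2\big(8|N|^2-7|F|^2\big),\\
tzq&\cong z\gamma-z^2S(p,Z).
\end{align*}
Insert these into \eqref{eq:star}, using $8|p|^2=15|N|^2+q$, and discard the second term there. With $\alpha=\frac{56}{225}d^2L$ and $\kappa=t+\frac{4L}{5t}-\frac{11\alpha z}{8td}$, we find that
\begin{multline*}
\Big[\tr\big((x+r-dU)B_0^2\big)-d\kappa\gamma\Big]+\Big[|Sp|^2+\alpha z^2\big\langle Sp,\,p-\tfrac{11}{8t}Z\big\rangle\Big]\\
+\alpha z\big(\tfrac{165}8-\tfrac8{15}dz\big)|N|^2+\tfrac7{15}\alpha dz^2|F|^2
\end{multline*}
has non-positive integral with respect to $v\mu$. Note that $0<\kappa\leq t+\frac{4L}{5t}$.

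The two eigenvalues of $x+r-dU$ are positive, with sum $2/z+d/15$, and $\gamma^2\leq7|N|^2\sum_{a,i}B_0(\xi_a,e_i)^2$. Hence the first bracket is at least $-\frac78d^2\kappa^2z|N|^2$. The second is at least
\[
-\tfrac14\alpha^2z^4\big(|p|^2+\tfrac{121}{64t^2}|F|^2|N|^2\big)\geq-4\alpha^2z^3|N|^2-\tfrac14\alpha^2z^4|F|^2.
\]
Since $4\alpha z^2\leq2.1\,d^2z$, the total coefficient of $|F|^2$ is non-negative. With $\varrho=t^2/L$, the integrand is therefore at least $\alpha z|N|^2$ times
\[
\tfrac{165}8-\tfrac{225}{64}\big(\varrho+\tfrac85+\tfrac{16}{25\varrho}\big)-\big(\tfrac8{15}dz+2.1\,d^2z\big).
\]
If $t^2\geq0.3$, then $0.18\leq\varrho\leq1$, and this is at least $20.625-18.8-1.2>0$. If $t^2\leq0.3$, then $\frac3{19}\leq\varrho\leq1$, $d\leq0.11$ and $z\leq1.3$, and it is at least $20.625-20.44-0.12>0$. Hence $N\equiv0$, and $v$ is constant by Lemma~\ref{lem:id}.
\end{proof}

\section{Homogeneous spheres near the round metric}\label{sec:round}

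In this section the fibration is fixed and $\tau\neq0$ is small. Constants may depend on $m$, but not on $t$ or $v$. Note that $t$, $r$ and $L$ are $1+O(\tau)$, while $|d|$ and $|\epsilon|$ are comparable to $|\tau|$.

\begin{proposition}\label{prop:five}
If $m\geq5$ and $\tau\neq0$ is small enough, then $v$ is constant.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:star}, and integrate with respect to $v\mu$. Set
\[
\widehat B=B-dxzU=S+dLzU,\qquad \cE_1=|\widehat B|^2/z+d^2z|p|^2,
\]
and write $A\approx A'$ if $\int(A-A')=O(\tau)\int\cE_1$. The function $z$ is bounded, $z|p|^2\leq2$, and $\nabla z=zp-z^2\widehat Bp+O(\tau z^2|p|)$. Terms of size $\tau^2|\widehat B||p|$ or $|\tau|^3z|p|^2$ are $O(\tau\cE_1)$. Expanding $\cD'(zp)$, $\cD'(zZ)$ and $\cD'(z^2Z)$ therefore gives
\begin{equation}\label{eq:avg}
d^2xz\approx\tfrac{m-4}md^2z|p|^2,\qquad d^2zq\approx0,\qquad d^2z^2q\approx0.
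\end{equation}
With $\kappa=2-\frac3m$, \eqref{eq:star} becomes
\begin{equation}\label{eq:star2}
0\approx|\widehat B|^2/z-d\kappa\gamma+|Sp|^2+\tfrac{m-4}md^2\omega z|p|^2.
\end{equation}
Let $\Gamma=\frac12\sum_a(\xi_a\otimes Y_a+Y_a\otimes\xi_a)$ and $B_1=\widehat B-\frac12d\kappa z\Gamma$. Since $\gamma=\langle\widehat B,\Gamma\rangle$,
\[
|\widehat B|^2/z-d\kappa\gamma=|B_1|^2/z-\tfrac18d^2\kappa^2zk|N|^2,\qquad Sp=B_1p+dz\big(\tfrac\kappa4Z-LUp\big).
\]
As $B_1$ is traceless and $z|p|^2\leq2$, we have $|B_1|^2/z\geq\frac m{2(m-1)}|B_1p|^2$. Minimizing over $B_1p$ and using $Z\perp Up$,
\[
|B_1|^2/z+|Sp|^2\geq\tfrac m{3m-2}d^2L^2z^2|Up|^2.
\]
Both $k|N|^2$ and $m|Up|^2$ differ from $\omega|p|^2$ by constant multiples of $q$. So \eqref{eq:avg} and \eqref{eq:star2} give
\begin{equation}\label{eq:final}
d^2\int\Big(\frac{m-4}m-\frac{\kappa^2}8+\frac z{3m-2}\Big)z|p|^2\leq C|\tau|\int\cE_1.
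\end{equation}
If $m\geq7$, then $\frac{m-4}m>\frac{\kappa^2}8$. If $m=5$, expanding $\cD'(z^2|p|^2p)$ gives
\[
0\approx d^2z^2|p|^2\big(7x-2|p|^2\big)\geq d^2z|p|^2\big(3-5z-C|\tau|\big),
\]
because $xz=1-Lz$ and $z|p|^2\leq2-(2L-r)z$. We may thus replace $z$ by $\frac35$ in the parenthesis of \eqref{eq:final}, which becomes $\frac{16}{65}-\frac{49}{200}>0$.

In both cases $d^2\int z|p|^2\leq C|\tau|\int\cE_1$. By \eqref{eq:star2}, the same bound holds for $\int|\widehat B|^2/z$. Hence $\cE_1\equiv0$ for small $\tau$.
\end{proof}

\begin{proposition}\label{prop:three}
If $m=3$ and $\tau\neq0$ is small enough, then $v$ is constant.
\end{proposition}

\begin{proof}
Here $\nu=3$, $1+\nu\tau-r=2\epsilon$, $G=2p-3N$ and $Z=fY$, where $f=\langle p,\xi\rangle$ and we omit the index $a$. Let $\zeta=1/(x+9r)$ and $s=8r\zeta$. By \eqref{eq:yamabe} and \eqref{eq:struct},
\[
0<s\leq\tfrac{16}{17},\quad \zeta|p|^2\leq2(1-s),\quad x\zeta=1-\tfrac98s,\quad \nabla s=s(1-s)p-s\zeta Bp.
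\]
Define $\ell(s)$ by $\ell(0)=0$ and $\ell'=9s/(32r(1-s))$. Lemma~\ref{lem:id} gives
\begin{align*}
\cD(3\zeta W)&=3\zeta\big((1+s)B(Y,Y)+B(p,N)-3t\gamma+2\epsilon|N|^2+x\beta\big)+O(|B|^2),\\
\cD(-x\zeta G)&=-3\zeta x\beta+\big(1-\tfrac98s^2\big)q-\tfrac98s\zeta B(p,2p-3N),\\
\cD\big(-\tfrac9{8t}s^2Z\big)&=\tfrac98s^2q-\tfrac{9r}ts\zeta\gamma+\tfrac9{4t}s^2\zeta B(p,Z),\\
\cD\big(\ell Bp-\tfrac\epsilon t\ell Z\big)&=\tfrac94s\zeta B(p,p)+O\big(|B|^2+|\epsilon|\zeta|B||N|\big).
\end{align*}
Add $\epsilon$ times their sum to \eqref{eq:obata}. The terms in $q$, $x\beta$ and $B(p,p)$ cancel. With $\cE_2=|B|^2+\epsilon^2\zeta|N|^2$, we are left with
\begin{equation}\label{eq:three}
0\simeq|B|^2+3\epsilon\zeta\langle B,T_1+T_2\rangle+6\epsilon^2\zeta|N|^2+O(\tau\cE_2),
\end{equation}
where $T_1$ and $T_2$ are the traceless symmetric parts of
\[
(1+s)Y\otimes Y+\big(1+\tfrac98s\big)p\otimes N\qquad\text{and}\qquad\big(\tfrac34s^2fp-3(1+s)\xi\big)\otimes Y.
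\]
Since $\xi,N,Y$ are orthogonal, we have $T_1\perp T_2$ and
\begin{align*}
|T_1|^2&\leq\tfrac23\big(1+\tfrac98s\big)^2|N|^2|p|^2,\\
|T_2|^2&=\tfrac12|N|^2\Big(9(1+s)^2+s^2f^2\big(\tfrac9{16}s^2|p|^2-\tfrac92(1+s)\big)\Big)\leq\tfrac92(1+s)^2|N|^2,
\end{align*}
the last step because $s^2|p|^2\leq16rs(1-s)\leq4r$. Therefore $\zeta|T_1+T_2|^2$ is at most $|N|^2$ times
\[
\tfrac43(1-s)\big(1+\tfrac98s\big)^2+\tfrac9{16r}s(1+s)^2\leq\tfrac43+\tfrac98(2s-s^3)+O(\tau)\leq\tfrac{13}5.
\]
Since $\frac94\cdot\frac{13}5<6$, the right side of \eqref{eq:three} is at least $c\,\cE_2$ for small $\tau$. Hence $N\equiv0$, and $v$ is constant.
\end{proof}

The last two propositions prove the following.

\begin{theorem}\label{thm:round}
For each of the fibrations \eqref{eq:hopf}, with any $n\geq1$, there is $\varepsilon>0$ such that the corresponding metric $\gt$, $\hs$ or $\kt$ is globally rigid for $0<|t-1|<\varepsilon$.
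\end{theorem}

\section{Remarks on minimizers and the remaining cases}\label{sec:final}

Every conformal class contains a minimizer, so a globally rigid metric is one. This determines its Yamabe constant or, equivalently, a sharp Sobolev inequality. For instance, Theorem~\ref{thm:g} gives the following.

\begin{corollary}
Let $n\geq n_0$ and $t\neq1$. The Yamabe constant of $(S^{2n+1},[\gt])$ is
\[
2n(2n+2-t^2)\big(t\,\Vol(\mathtt g_1)\big)^{\frac2{2n+1}},
\]
and it is attained only by the constant multiples of $\gt$.
\end{corollary}

\begin{remark}
For large $n$, the values of $t$ in Proposition~\ref{prop:exist} lie in $]t_1,1[$, where $\hs$ is a nondegenerate local minimum by~\cite[Prop 6.4]{bp}. So stability alone does not imply global rigidity. We do not know whether Theorem~\ref{thm:g} holds with $n_0=1$, nor whether $\kt$ is globally rigid for all $t\neq1$ above its first bifurcation value $t_1$.
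\end{remark}

\end{document}
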